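\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}{Fact}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\bn{\mathbf n}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Quadratic fields of $3$-rank at least six]
{Torus decompositions and quadratic fields of $3$-rank at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin, Yan and Wiljanen showed that infinitely many imaginary quadratic fields
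have a class group of $3$-rank at least $5$. We prove that infinitely many have
$3$-rank at least $6$, and that infinitely many real quadratic fields have
$3$-rank at least $5$. The fields come from a hyperelliptic curve over $\Q$
whose Jacobian has a rational subgroup $(\Z/3\Z)^6$.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}
For a number field $K$, let $\rk_3(K)$ be the dimension of $\Cl(K)/3\Cl(K)$ over
$\Z/3\Z$. The heuristics of Cohen and Lenstra \cite{CL} predict that $\rk_3(K)$
takes each value infinitely often on imaginary quadratic fields, but it is not
even known to be unbounded; see \cite{Ellenberg}. Infinitely many imaginary
quadratic fields with $\rk_3(K)\ge r$ were constructed by Yamamoto
\cite{Yamamoto} for $r=2$, by Craig \cite{Craig1,Craig2} for $r=3,4$, and by
Levin, Yan and Wiljanen \cite{LYW} for $r=5$. For real quadratic fields the best
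value is $r=4$, due to Diaz y Diaz \cite{Diaz}. Beyond these values only
finitely many examples were known; see \cite{Quer,Elkies}. In this paper we
settle the next case for both signs of the discriminant.

Let $k$ be a field of characteristic zero and let $\Delta\in k$ be a non-square.
By a \emph{torus decomposition} of $\Delta$ we mean an expression
\[
 \Delta=h^2-4e^3,\qquad e,h\in k .
\]
It determines the element $\beta=(h+\sqrt\Delta)/2$ of $K=k(\sqrt\Delta)$, whose
norm is $e^3\neq0$. Several decompositions of $\Delta$ are called
\emph{independent} if their elements $\beta$ are linearly independent in
$K^*/K^{*3}$.

\subsection{A hyperelliptic curve}
The first result concerns the field $\Q(z)$.

\begin{Theorem}\label{curve}
There is a rational function $D\in\Q(z)$ with the following properties.
\begin{enumerate}
\item $D(1)\in 96\,\Q^{*6}$, and $D$ takes a negative value on $\R$.
\item $D$ has six independent torus decompositions over $\Q(z)$. On the smooth
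projective curve $H$ with function field $\Q(z,\sqrt D)$, the divisors of the six
associated functions $\beta_i$ are divisible by $3$.
\end{enumerate}
The classes of the divisors $\frac13\dv\beta_i$ generate a subgroup $(\Z/3\Z)^6$
of the group of rational points of the Jacobian of $H$.
\end{Theorem}

Gillibert and Levin \cite{GL} asked how large the rank of the rational
$3$-torsion of a hyperelliptic Jacobian over $\Q$ can be. The largest rank
previously known was $5$ \cite{LYW}.

\subsection{Class groups}
Specializing $z$ gives our main result.

\begin{Theorem}\label{main}
Let $g$ be the genus of $H$. For large $X$ there are
$\gg X^{1/(g+1)}/(\log X)^2$ imaginary quadratic fields $K$ with $|d_K|\le X$ and
\[
 \rk_3(K)\ge 6 .
\]
The same lower bound holds for the number of real quadratic fields $K$ with
$d_K\le X$ and $\rk_3(K)\ge5$.
\end{Theorem}

We do not compute $g$, so the exponent is positive but not explicit.

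Like \cite{LYW}, we start from Mestre's family of cubic curves $w^3=F(x)$ with
seven rational points \cite{Mestre1,Mestre2}. These points give five
decompositions. Mestre also found a subfamily with a further point, but that
point gives no further $3$-torsion \cite[\S5]{LYW}. We use a different eighth
point, which is defined over an elliptic curve $E/\Q(z)$. Raising the rank by
passing to such a multisection is a standard idea; see for example
\cite{Salgado}. What has to be shown here is that the new point gives a sixth
independent decomposition, and that for a suitable point of $E(\Q(z))$ all six
are unramified at every value of $z$. The deduction of Theorem \ref{main} from
Theorem \ref{curve} follows the method of \cite{GL,LYW,KL}. No step relies on a
machine computation.

\section{Preliminaries}
\subsection{Torus decompositions and cubic equations}
Let $\Delta=h_i^2-4e_i^3$, $i=1,\dots,r$, be torus decompositions over $k$, with
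associated elements $\beta_i\in K$. A bar denotes conjugation in $K/k$. For a
non-zero $\bn\in\{0,1,2\}^r$ put
\[
 \beta_\bn=\prod\beta_i^{n_i},\qquad e_\bn=\prod e_i^{n_i},\qquad
 R_\bn(Z)=Z^3-3e_\bn Z-(\beta_\bn+\bar\beta_\bn).
\]
The coefficients of $R_\bn$ are polynomials over $\Q$ in $e_i,h_i,\Delta$, so its
formation commutes with specialization. Its discriminant is
$-27(\beta_\bn-\bar\beta_\bn)^2$.

\begin{Lemma}\label{cubic}
If the decompositions are independent, then every $R_\bn$ is irreducible over
$k$. The converse holds if $k$ contains no primitive cube root of unity.
\end{Lemma}
\begin{proof}
Let $Z\in k$ be a root of $R_\bn$, and define $\rho,\rho'$ by $\rho+\rho'=Z$,
$\rho\rho'=e_\bn$. Then $\{\rho^3,\rho'^3\}=\{\beta_\bn,\bar\beta_\bn\}$. So
$\beta_\bn$ is a cube in an extension of $K$ of degree at most $2$, hence in $K$.
Conversely, suppose $\beta_\bn=\rho^3$ with $\rho\in K$. Then
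$(\rho\bar\rho)^3=e_\bn^3$, so $\rho\bar\rho=e_\bn$ by the assumption on $k$, and
$\rho+\bar\rho$ is a root of $R_\bn$.
\end{proof}

\begin{Lemma}\label{local}
Let $k=\Q$, and let $p$ be a prime with $\ord_p\Delta\not\equiv2,4\pmod6$. Then
$\ord_\fp\beta\equiv0\pmod3$ for every torus decomposition of $\Delta$ and every
prime $\fp$ of $K$ above $p$.
\end{Lemma}
\begin{proof}
The sum of $\ord_\fp\beta$ and $\ord_\fp\bar\beta$ is divisible by $3$. This
suffices if they are equal. Otherwise $p$ splits in $K$, and
$\beta-\bar\beta=\sqrt\Delta$ shows that the smaller of the two is
$\frac12\ord_p\Delta$. This integer is divisible by $3$ by assumption.
\end{proof}

\subsection{Decompositions from points on $w^3=F(x)$}
Let $F=s^3(x-\theta_1)(x-\theta_2)(x-\theta_3)\in k[x]$ with $s\in k^*$, and let
$N$ be its splitting field. Assume that its discriminant $\Delta$ is not a square
in $k$, and put $\sqrt\Delta=s^6\prod_{i<j}(\theta_i-\theta_j)$. The next lemma
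is an explicit form of the classical descent by a $3$-isogeny.

\begin{Lemma}\label{point}
Let $\xi,w\in k$ satisfy $F(\xi)=w^3\ne0$, and put
\[
 e=3s^2w^2+sF'(\xi)+\tfrac12wF''(\xi),\qquad
 h=\tfrac12F'(\xi)F''(\xi)+6swe-9s^3w^3 .
\]
Then $\Delta=h^2-4e^3$, and the associated element $\beta$ lies in
$\psi\,N^{*3}$, where $\psi=(\xi-\theta_1)/(\xi-\theta_2)$.
\end{Lemma}
\begin{proof}
Put $\alpha_j=s(\xi-\theta_j)/w$. Then
\[
 \prod\alpha_j=1,\qquad \sum\alpha_j=\frac{F''(\xi)}{2s^2w},\qquad
 \sum\alpha_j^{-1}=\frac{F'(\xi)}{sw^2}.
\]
Choose cube roots $\gamma_j$ of $\alpha_j$ with product $1$. Let
$\rho=\gamma_1/\gamma_2+\gamma_2/\gamma_3+\gamma_3/\gamma_1$, and let $\rho'$ be
the sum of the inverses of these three terms. Expanding, we get
\begin{align*}
 \rho\rho'&=3+\textstyle\sum\alpha_j+\sum\alpha_j^{-1}=e/(sw)^2,\\
 \rho^3&=\alpha_1/\alpha_2+\alpha_2/\alpha_3+\alpha_3/\alpha_1+3\rho\rho'-3,
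\end{align*}
and the corresponding formula for $\rho'^3$. Hence
\[
 \rho^3+\rho'^3=\frac h{(sw)^3},\qquad
 \rho^3-\rho'^3=(\alpha_1-\alpha_2)(\alpha_2-\alpha_3)(\alpha_3-\alpha_1)
 =\frac{\sqrt\Delta}{(sw)^3}.
\]
Thus $\Delta=h^2-4e^3$ and $\beta=(sw\rho)^3$. Finally
$\rho=(\gamma_1/\gamma_2)(1+\alpha_2+\alpha_1^{-1})$ and $\alpha_1/\alpha_2=\psi$.
\end{proof}

\subsection{Good cubics}
Now let $k=\Qb(z)$ and let $F$ be as above. Suppose that elements
$x_1,\dots,x_l\in k$ are given for which $F(x_i)$ is a non-zero cube. Put
$x_0=\infty$ and $\psi_i=(x_i-\theta_1)/(x_i-\theta_2)$ for $i\geq1$.

We say that $F$ is \emph{good at} $z_0\in\PP^1(\Qb)$ if there are
$\lambda,\mu\in k^*$ such that the coefficients of $G(x)=\mu^{-3}F(\lambda x)$
are regular at $z_0$, and the value $\overline G$ of $G$ at $z_0$, regarded as a
binary cubic form, satisfies two conditions:
\begin{itemize}
\item[(G1)] $\overline G$ is neither zero nor the cube of a linear form;
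\item[(G2)] for $i=0,\dots,l$, the value in $\PP^1$ of $x_i/\lambda$ at $z_0$ is
not a multiple root of $\overline G$.
\end{itemize}

\begin{Lemma}\label{good}
If $F$ is good at $z_0$, then the elements $\beta_i$ given by Lemma \ref{point}
have order divisible by $3$ at every place of $k(\sqrt\Delta)$ above $z_0$.
\end{Lemma}
\begin{proof}
Fix a place of $N$ above $z_0$. By (G1), $\overline G$ has a simple root, so the
ramification index of this place is at most $2$. It is therefore enough to show
that $\psi_i$ has order divisible by $3$ there.

By Gauss's lemma $G=\ell_1\ell_2\ell_3$, where $\ell_j$ is a primitive linear
form over the valuation ring which vanishes at $\theta_j/\lambda$. Represent
$x_i/\lambda$ by a primitive vector $\xi_i\in k^2$. Then $G(\xi_i)$ is a non-zero
cube, also for $i=0$. By (G2), at most one of the three factors $\ell_j(\xi_i)$
is a non-unit. So each factor has order divisible by $3$. Now use
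$\psi_i=\ell_1(\xi_i)\ell_2(\xi_0)/\bigl(\ell_2(\xi_i)\ell_1(\xi_0)\bigr)$.
\end{proof}

\subsection{Three quoted results}
We use the following theorems.

\begin{Fact}[Faltings \cite{Faltings}]\label{Fal}
A geometrically irreducible curve of genus at least $2$ over a finitely generated
extension $k$ of $\Q$ has finitely many $k$-rational points.
\end{Fact}

\begin{Fact}[Kulkarni--Levin {\cite[Theorem 1.2]{KL}}]\label{HIT}
Let $C$ be a curve over $\Q$ and $\phi:C\to\PP^1$ a morphism of degree $2$. Let
$V$ be a finite set of places of $\Q$, let $\varepsilon>0$, and let
$\Omega\subset\Q$ be a thin set. Consider the points $p\in C(\Qb)$ such that
$\phi(p)\in\Q\setminus\Omega$, $|\phi(p)|_v<\varepsilon$ for all $v\in V$, and
$\phi(p)$ has height at most $Y$. For large $Y$, the fields $\Q(p)$ include
$\gg Y^2/(\log Y)^2$ distinct quadratic fields.
\end{Fact}

\begin{Fact}[Scholz \cite{Scholz}]\label{Sch}
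If $K=\Q(\sqrt d)\neq\Q(\sqrt{-3})$ is an imaginary quadratic field, then
$\rk_3(\Q(\sqrt{-3d}))\ge\rk_3(K)-1$.
\end{Fact}

\section{Proof of Theorem \ref{curve}}
In this section $k=\Q(z)$ and $t=z^3$. The computations labelled A1--A4 are
given in the Appendix.

\subsection{Mestre's family}
Put $P=t^3+7t$, $Q=t^2-1$, $P_1=t^3-5t$, $Q_1=3t^2+1$, and
\begin{align*}
 (a_1,a_2,a_3)&=(2P,\ -P+3Q,\ -P-3Q),\\
 (b_1,b_2,b_3)&=(-2P_1,\ P_1+3Q_1,\ P_1-3Q_1).
\end{align*}
Since
\[
 m:=P^2+3Q^2=P_1^2+3Q_1^2=t^6+17t^4+43t^2+3,
\]
we may write
\[
 A(x)=\prod(x-a_i)=x^3-3mx+a,\qquad B(x)=\prod(x-b_j)=x^3-3mx+b .
\]
Let $\tau$ be a new variable, and define
\begin{equation}\label{defF}
 q(x)=x(x+\tau)-2m,\qquad F(x)=q(x)^3-A(x)B(x+\tau).
\end{equation}
By A1, $F=F_3x^3+F_2x^2+F_1x+F_0$, where
\begin{equation}\label{coeff}
\begin{aligned}
 F_3&=-(a+b)=s^3,\qquad s=6z(t^2-1),\\
 F_2&=3m\tau^2-3a\tau+3m^2,\\
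 F_1&=\tau F_2-3mF_3,\\
 F_0&=-a\tau^3+3ma\tau-8m^3-ab .
\end{aligned}
\end{equation}
Put $x_i=a_i$ and $x_{3+j}=b_j-\tau$ for $i,j=1,2,3$, and $w_l=q(x_l)$. Then
$F(x_l)=w_l^3$ for $l=1,\dots,6$. Up to affine changes of $x$ and $\tau$, this is
the family of \cite{Mestre2}, recalled in \cite[\S5]{LYW}. From $A(a_i)=B(b_j)=0$
we get, for all $i$ and $j$,
\begin{equation}\label{F3}
 F_3=(a_i+b_j)^3-3(a_i+b_j)(a_ib_j+m).
\end{equation}

The discriminant $\Delta=\Delta(z,\tau)$ of $F$ has leading term $81m^4\tau^{10}$
in $\tau$. By A4 it is negative at $t=5$, $\tau=32$. We fix a real transcendental
number $z_1$, close to $5^{1/3}$, with $\Delta(z_1,32)<0$.

\begin{Lemma}\label{S3}
The polynomial $\Delta\in k[\tau]$ has a root of odd multiplicity in $\bar k$,
and the Galois group of $F$ over $\bar k(\tau)$ is $\mathfrak S_3$.
\end{Lemma}
\begin{proof}
The first claim holds because $\Delta(z_1,\tau)$ changes sign on $\R$. In the
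variables $x,\tau$, the polynomial $F$ has total degree $4$. At $z=0$ it becomes
\[
 9\bigl((\tau^2+3)x(x+\tau)-24\bigr),
\]
which still has degree $4$. This quartic is irreducible over $\Qb$: as a
quadratic in $x$ it is primitive, and its discriminant
$81(\tau^2+3)(\tau^4+3\tau^2+96)$ is not a square. Reducibility of a plane
quartic is a closed condition. So $F$ is irreducible in $\bar k[x,\tau]$, hence
in $\bar k(\tau)[x]$. Its discriminant is not a square by the first claim.
\end{proof}

We shall also put
\[
 c=\frac b{3m},\qquad\text{so that}\qquad B(c)=c^3 .
\]

\subsection{Special values of $z$}
Our formulas are weighted homogeneous if $a_i$, $b_j$, $c$, $s$, $x$, $\tau$ have
weight $1$, $m$ has weight $2$, and $a,b$ have weight $3$. When we work at
$z=\infty$, a quantity of weight $d$ is always divided by $t^{3d}$. The $a_i$ and
$b_j$ then take the values $(2,-1,-1)$ and $(-2,1,1)$ at $\infty$, and $m$ takes
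the value $1$.

In this subsection $z$ is given a value $z_0\in\PP^1(\Qb)$. Consider the
following condition on $z_0$.
\begin{itemize}
\item[$(\ast)$] The $a_i$ are distinct, the $b_j$ are distinct, and
$a_ib_j\notin\{2m,-m\}$ for all $i,j$.
\end{itemize}

\begin{Lemma}\label{star}
Assume $(\ast)$, and let $\tau\in\Qb$ be arbitrary. Then none of $x_1,\dots,x_6$
is a multiple root of $F$. If $F_3\neq0$, then $F$ is not the cube of a linear
polynomial.
\end{Lemma}
\begin{proof}
Suppose that $x_l$ is a multiple root of $F$. Then $q(x_l)=0$, so $x_l$ is a
multiple root of $A(x)B(x+\tau)$. Hence $x_l=a_i=b_j-\tau$ for some $i,j$, and
$q(x_l)=a_ib_j-2m\neq0$. This is a contradiction.

Suppose that $F=\ell^3$ and $F_3\ne0$. Then $A(x)B(x+\tau)$ is the product of the
three quadratics $q-\omega\ell$, where $\omega^3=1$. As $A$ has odd degree, one
of them is $(x-a_i)(x-b_j+\tau)$ for some $i,j$. The coefficient of $x$ shows
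that $a_i+b_j$ is the leading coefficient of $\omega\ell$. Thus
$(a_i+b_j)^3=F_3\neq0$. Now \eqref{F3} gives $a_ib_j+m=0$, contrary to $(\ast)$.
\end{proof}

The next lemma controls all values of $z$ at once.

\begin{Lemma}\label{dich}
Every $z_0\in\PP^1(\Qb)$ is of at least one of the following two types.
\begin{itemize}
\item[(I)] We have $mb\ne0$ and $ca_i\ne2m$ for $i=1,2,3$. For $\tau=c-a_1$, we
have $w_1\cdots w_6\neq0$ and $F_2^2\ne3F_1F_3$.
\item[(II)] Condition $(\ast)$ holds, $z_0\neq\infty$, and $t\neq\pm1$.
\end{itemize}
Moreover $z_0=0$ is of type {\rm(II)}.
\end{Lemma}
\begin{proof}
Fix an absolute value on $\Qb$ with $|3|=1/3$. In $\Z[t]$ we have
$a_i\equiv-P$, $b_j\equiv P_1\equiv P$ and $m\equiv P^2$ modulo $3$.

Case 1. Assume that $|t|\le1$ and $|P|=1$, or that $|t|>1$, or that $z_0=\infty$.
When $|t|>1$ we rescale by powers of $t^3$, as we do at $\infty$. Then
$a_i,b_j,m,a,b$ all have absolute value $1$. So $|c|=3$ and $ca_i\neq2m$. For
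$\tau=c-a_1$ we get $|\tau|=3$ and $|w_l|=3$ for all $l$. By \eqref{coeff},
$|F_3|\le1$, $|F_2|=3$ and $|F_1|=9$. Hence $|3F_1F_3|\le3<|F_2^2|$, and $z_0$ is
of type (I).

Case 2. Assume that $|t|\le1$ and $|P|<1$. This includes $t=0$ and excludes
$t=\pm1$. We have $|t|<1$ or $|t^2+1|<1$. Therefore $|Q|=|Q_1|=1$, while
$|P_1|<1$. Up to sign, the differences of the $a_i$ are $6Q$ and $3(P\pm Q)$, and
those of the $b_j$ are $6Q_1$ and $3(P_1\pm Q_1)$. None of these vanishes.

Write $a_i=-P+3\epsilon$ and $b_j=P+3\epsilon'$ with
$|\epsilon|,|\epsilon'|\le1$. Then $a_ib_j=-P^2+3\kappa$, where
$\kappa=P(\epsilon-\epsilon')+3\epsilon\epsilon'$ satisfies $|\kappa|<1$. Hence
\[
 a_ib_j+m=3(\kappa+Q^2)\ne0,\qquad a_ib_j-2m=3(\kappa-P^2-2Q^2)\neq0 ,
\]
and $z_0$ is of type (II).
\end{proof}

\subsection{The eighth point}
Put $x_7=u=c-\tau$. Since $B(c)=c^3$, we have
\[
 \Phi:=F(x_7)=(cu-2m)^3-c^3A(u).
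\]
The terms in $u^3$ cancel, so $\Phi$ has degree $2$ in $u$. Consequently
$w_7^3=\Phi$ defines an elliptic curve over $k$. In the coordinates $y=mbu$ and
$w=3mw_7$, of weights $6$ and $4$, it is
\begin{equation}\label{E}
 E:\quad w^3=-18y^2+(108m^3+3b^2)\,y-216m^6-ab^3 .
\end{equation}
The right side equals $(bu-6m^2)^3-b^3A(u)$. Its discriminant in $y$ takes the
value $-3888m^6\ne0$ at $z=0$, so $E$ is smooth. We take the point at infinity as
the origin $O$. The curve $E$ has the $k$-rational points
\[
 S_i:\quad (y,w)=(mba_i,\ ba_i-6m^2),\qquad i=1,2,3 .
\]

Up to constant factors, \eqref{E} is a Weierstrass equation over the local ring
$\cO$ of any $z_0\in\PP^1(\Qb)$. Its smooth locus is therefore a group scheme
over $\cO$ \cite[Theorem IV.5.3]{Silverman}.

\begin{Lemma}\label{sections}
At every $z_0$, the points $S_1,S_2,S_3$ reduce to smooth points of \eqref{E}.
The point $S_2-S_3$ has infinite order, and it reduces to $O$ at $z=1$.
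\end{Lemma}
\begin{proof}
At a singular point $w=0$. If $z_0$ is of type (I), then
$w(S_i)=3m(ca_i-2m)\ne0$. Let $z_0$ be of type (II). If $b=0$, then $m\ne0$
because the $b_j$ are distinct, so $w(S_i)\neq0$. If $m=0$, then $ba_i\neq0$ by
$(\ast)$, and again $w(S_i)\neq0$. If $mb\ne0$ and $w(S_i)=0$, then the
derivative in $u$ of the right side of \eqref{E} at $S_i$ is $-b^3A'(a_i)\ne0$.

At $z=1$ we have $a_2=a_3$. So $S_2-S_3$ is a non-zero point in the kernel of
reduction. This kernel is torsion free, since the residue characteristic is zero.
\end{proof}

For $\sigma\in E(k)\setminus\{O\}$ put
\[
 u_\sigma=y(\sigma)/(mb),\qquad \tau_\sigma=c-u_\sigma .
\]
Substituting $\tau_\sigma$ for $\tau$ gives a cubic $F_\sigma\in k[x]$ with
discriminant $\Delta_\sigma\in k$. The curve $w^3=F_\sigma(x)$ has eight
$k$-rational points: one at infinity, and $(x_l,w_l)$ for $l=1,\dots,7$. We apply
Lemma \ref{point} to the points with index in
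\[
 I=\{1,2,3,4,5,7\}.
\]

\subsection{Independence}
By Lemma \ref{S3}, $\Delta$ is not a square in the cubic extension $k(E)$ of
$k(\tau)$. So we may first apply Lemma \ref{point} over $k(E)$.

\begin{Proposition}\label{generic}
The six torus decompositions of $\Delta$ over $k(E)$ indexed by $I$ are
independent.
\end{Proposition}
\begin{proof}
Let $N$ be the splitting field of $F$ over $L=\Qb(z,\tau)$. Its Galois group is
$\mathfrak S_3$. Put $\psi_l=(x_l-\theta_1)/(x_l-\theta_2)\in N$. By Lemma
\ref{point} it suffices to prove the following: if
\[
 \psi=\prod_{l=1}^7\psi_l^{n_l},\qquad n_6=0,
\]
is a cube in $N(\Phi^{1/3})$, then all the $n_l$ are divisible by $3$.

1. Having degree $2$ in $\tau$, $\Phi$ is not a cube in $L$. It is not a cube in
$N$ either, since $N/L$ has no cyclic cubic subextension. By Kummer theory
$\psi\in\Phi^nN^{*3}$ for some $n$. The transposition $(12)$ inverts $\psi$ and
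fixes $\Phi$. Hence $\Phi^{2n}\in N^{*3}$, so $3\mid n$ and $\psi\in N^{*3}$.

Let $\gamma$ be the cycle $(123)$. Then
\[
 \frac{\psi_l}{\gamma\psi_l}=\frac{F(x_l)}{s^3(x_l-\theta_2)^3}.
\]
This is a cube in $N$ for $l\le6$, and it is $\Phi$ times a cube for $l=7$. Thus
$3\mid n_7$, and we may assume $n_7=0$.

2. Let $(i,j)$ be a pair with $i=1$ or $j=1$. We show that
$n_i\equiv n_{3+j}\pmod 3$.

By A2, $a_ib_j-2m$ has a zero $z_0\in\Qb$ with $t\neq0,\pm1$, that is, with
$F_3\neq0$. It is not of type (II), so $m\neq0$ there. If
$A'(a_i)=3(a_i^2-m)$ vanished at $z_0$, we would have $b_j=2a_i$, and \eqref{F3}
would give $F_3=0$. So $A'(a_i)\ne0$, and in the same way $B'(b_j)\ne0$.

Put $\tau_0=b_j(z_0)-a_i(z_0)$. Let $\nu$ be the discrete valuation of $L$ given
by the order of vanishing at the point $(z_0,\tau_0)$ of the plane. Then
\[
 \nu(x_i-x_{3+j})=1,\qquad \nu(w_i)\ge1,\qquad \nu(w_{3+j})\geq1,
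\]
and $\nu(x_i-x_l)=0$ for the four other indices $l\le6$. By \eqref{defF}, the
coefficients of $1,\xi,\xi^2,\xi^3$ in $F(x_i+\xi)$ have the valuations
\[
 3\nu(w_i),\quad 1,\quad 0,\quad 0 .
\]
The Newton polygon has three distinct slopes, so $F$ splits over the completion
of $L$. Thus every extension of $\nu$ to $N$ has value group $\Z$. As the Galois
group is $\mathfrak S_3$, we can choose the extension so that
\[
 \nu(x_i-\theta_1)=3\nu(w_i)-1,\qquad \nu(x_i-\theta_2)=1,\qquad
 \nu(x_i-\theta_3)=0 .
\]
It follows that $\nu(x_{3+j}-\theta_1)=1$ and $\nu(x_{3+j}-\theta_3)=0$. Hence
$\nu(x_{3+j}-\theta_2)=3\nu(w_{3+j})-1$. Modulo $3$ we obtain
$\nu(\psi_i)\equiv1$ and $\nu(\psi_{3+j})\equiv-1$, while $\nu(\psi_l)=0$ for the
four other indices. Since $\psi$ is a cube, $n_i\equiv n_{3+j}$.

3. The five congruences of step 2 give $n_1\equiv\dots\equiv n_6=0\pmod3$.
\end{proof}

\begin{Proposition}\label{special}
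For all but finitely many $\sigma\in E(k)\setminus\{O\}$ the following holds. We
have $\Delta_\sigma w_1\cdots w_7\neq0$, and if $\Delta_\sigma$ is not a square in
$k$, then its six torus decompositions indexed by $I$ are independent.
\end{Proposition}
\begin{proof}
The first assertion is clear. By Proposition \ref{generic} and Lemma \ref{cubic},
each $R_\bn$ is irreducible over $k(E)$. Its discriminant is $-27\Delta$ times a
non-zero square.

The ramification indices of $\tau:E\to\PP^1$ are $1$ and $3$. So by Lemma
\ref{S3} this discriminant has odd order at some point of $E(\bar k)$. The Galois
group of $R_\bn$ over $k(E)$ is therefore $\mathfrak S_3$. The group over
$\bar k(E)$ is a normal subgroup containing a transposition, so it is
$\mathfrak S_3$ as well.

Hence $R_\bn=0$ defines a geometrically irreducible, ramified triple cover of
$E$. It has genus at least $2$. By Fact \ref{Fal}, the specialization of $R_\bn$
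at $\sigma$ has a root in $k$ for only finitely many $\sigma\in E(k)$. There are
finitely many $\bn$, and $k$ contains no primitive cube root of unity. We
conclude by Lemma \ref{cubic}.
\end{proof}

\subsection{Elimination of ramification}
Put
\[
 \sigma_n=S_1+n(S_2-S_3),\qquad n\in\Z .
\]
These points are distinct by Lemma \ref{sections}. Goodness of $F_\sigma$ will
always refer to the points $x_0=\infty,x_1,\dots,x_7$.

\begin{Proposition}\label{allgood}
There is an integer $n_0\ge1$ such that, for all but finitely many $n\in n_0\Z$,
the cubic $F_{\sigma_n}$ is good at every point of $\PP^1(\Qb)$.
\end{Proposition}
\begin{proof}
1. \emph{A finite set of exceptional points.} The value of $F'(x)$ at $x=u$,
$\tau=c-u$ is
\[
 \Psi(u)=3(cu-2m)^2(u+c)-c^3A'(u)-3(c^2-m)A(u).
\]
This is a cubic in $u$ with leading coefficient $3m$. At $z=0$ we have $m=3$ and
$c=0$, and $\Phi$ is the constant $-216$. So the resultant of $\Phi$ and $\Psi$
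is a non-zero element of $\Q[z,1/m]$.

Let $\Sigma$ consist of $\infty$, the zeros of $mbs$, the zeros of this
resultant, and the points where $(\ast)$ fails. Since $(\ast)$ holds at $z=0$,
the set $\Sigma$ is finite.

2. \emph{If $z_0\notin\Sigma$, then $F_\sigma$ is good at $z_0$ for every
$\sigma\ne O$.} Suppose first that $u_\sigma$ is regular at $z_0$, and take
$\lambda=\mu=1$. Condition (G1), and condition (G2) for $x_1,\dots,x_6$, hold by
Lemma \ref{star}. Condition (G2) holds for $x_0$ because $F_3\ne0$, and for $x_7$
because $\Phi$ and $\Psi$ have no common root.

Suppose that $u_\sigma$ has a pole at $z_0$. By \eqref{E} the order of the pole
is divisible by $3$, and $\tau_\sigma$ has a pole of the same order. Take
$\lambda=\tau_\sigma$, and choose $\mu$ with $\ord\mu^3=\ord\tau_\sigma^4$. By
\eqref{coeff}, $\overline G$ is a non-zero multiple of $x^2+x$. As a binary cubic
it has the three simple roots $0,-1,\infty$.

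3. \emph{Let $z_0\in\Sigma$. There is a finite set $W\subset\Qb$, not containing
the value of $ma_1$ at $z_0$, such that $F_\sigma$ is good at $z_0$ whenever
$\eta=mu_\sigma$ is regular at $z_0$ with value outside $W$.}

In each of the two cases below, the coefficients of $\overline G$ and the points
in (G2) other than $\infty$ are polynomials in the value of $\eta$. Conditions
(G1) and (G2) are Zariski open in this value. So it is enough to check them when
$\eta=ma_1$.

(a) Assume $m(z_0)\ne0$, and take $\lambda=\mu=1$. For $\eta=ma_1$ we have
$\tau=c-a_1$ and $x_7=x_1$.

If $z_0$ is of type (I), then $x_1,\dots,x_6$ are not roots of $F$. The
inequality $F_2^2\ne3F_1F_3$ gives (G1), and it shows that $\infty$ is not a
multiple root.

If $z_0$ is of type (II) and $z_0\neq0$, then $F_3\ne0$ and Lemma \ref{star}
applies. If $z_0=0$, then $\tau=0$ and $F=27(x^2-8)$, which has three simple
roots in $\PP^1$.

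(b) Assume $m(z_0)=0$. Then $z_0$ is of type (II), so $ab\ne0$. Also $F_3\neq0$,
since $m(0)=3$. Take $\lambda=\mu=1/m$, and put $T=m\tau_\sigma=b/3-\eta$. By
\eqref{coeff},
\[
 \overline G=F_3x^3+3T(T-a)(x^2+Tx)-aT^3 .
\]
The points in (G2) are $\infty$, $0$, $-T$ and $\eta$. At $z_0$ we have $ma_1=0$,
and for $\eta=0$ we get $T=b/3\ne0$. Then
\[
 \overline G(0)=-aT^3\ne0,\qquad \overline G(-T)=bT^3\neq0,
\]
which gives (G2). If $\overline G=F_3(x+\kappa)^3$, then the two middle
coefficients give $\kappa^2=T\kappa$. So $0$ or $-T$ would be a root. This proves
(G1).

4. \emph{Avoiding $W$.} Fix $z_0\in\Sigma$, with local ring $\cO$ and maximal
ideal $\fm$. Let $\Gamma$ be the group of points of the smooth locus of
\eqref{E} over the ring $\cO/b\fm$. By Lemma \ref{sections}, the $S_i$ and the
$\sigma_n$ have images in $\Gamma$. Note that $\eta=y/b$.

If $b(z_0)\neq0$, then $\cO/b\fm=\Qb$, and $\eta$ is regular at $z_0$ unless the
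image of $\sigma_n$ is $O$. If $b(z_0)=0$, then all three $S_i$ are congruent to
$(0,-6m^2)$ modulo $b$. The same is then true of every $\sigma_n$, so $\eta$ is
regular and $w$ is a unit.

In both cases, the value of $\eta$ at $z_0$ carries the same information as $y$
modulo $b\fm$. Given this value, \eqref{E} leaves at most three possibilities for
$w$ modulo $b\fm$. Hence only finitely many elements of $\Gamma$ are images of
points $\sigma_n$ for which $\eta$ has a pole or a value in $W$. The image of
$\sigma_0=S_1$ is not one of them, by step 3.

If the image of $S_2-S_3$ in $\Gamma$ has infinite order, then the images of the
$\sigma_n$ are distinct, and $F_{\sigma_n}$ is good at $z_0$ for all but finitely
many $n$. If it has finite order, then $F_{\sigma_n}$ is good at $z_0$ for every
multiple $n$ of that order. Let $n_0$ be the product of the finite orders which
occur as $z_0$ runs over $\Sigma$.
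\end{proof}

\subsection{Choice of the point}
Embed $k$ in $\R$ by $z\mapsto z_1$. The function $\tau$ maps $E(\R)$
homeomorphically onto $\PP^1(\R)$, so $E(\R)$ is a circle group. The point
$n_0(S_2-S_3)$ has infinite order, so it generates a dense subgroup. Since
$\Delta(z_1,32)<0$, there are infinitely many $n\in n_0\Z$ with
$\Delta_{\sigma_n}(z_1)<0$. Choose one for which the conclusions of Propositions
\ref{special} and \ref{allgood} hold, and put
\[
 D=\Delta_{\sigma_n}.
\]

By Lemma \ref{sections}, $\sigma_n$ and $S_1$ have the same reduction at $z=1$,
where $mb\ne0$. So $D(1)$ is the value of $\Delta$ at $z=1$, $\tau=c-a_1$. By A3
this is $96\cdot(2^9/3)^6$. This proves (1).

As $D$ takes both signs on $\R$, it is not a constant times a square. Thus $H$ is
geometrically irreducible. Assertion (2) follows from Propositions \ref{special}
and \ref{allgood} and Lemma \ref{good}.

Finally, suppose that $\frac13\dv\beta_\bn$ is principal for some $\bn\neq0$.
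Then $\beta_\bn=\kappa f^3$ with $\kappa\in\Q^*$ and $f\in\Q(H)$. Taking norms,
we see that $\kappa^2$ is a cube in $\Q(z)$. So $\kappa$ is a cube, which
contradicts independence. This completes the proof of Theorem \ref{curve}. \qed

\section{Proof of Theorem \ref{main}}
Let $D=h_i^2-4e_i^3$, $i=1,\dots,6$, be the decompositions of Theorem
\ref{curve}. Choose a finite set $S$ of primes, containing $2$, such that $H$ has
a smooth proper model $\mathcal H$ over $\Z[1/S]$ on which each $\dv\beta_i$ is
three times a divisor.

By Lemma \ref{cubic}, the polynomials $R_\bn$ are irreducible over $\Q(z)$. Let
$\Omega\subset\Q$ consist of the zeros and poles of $D$ and of the $e_i$, the
poles of the $h_i$, and the numbers at which some $R_\bn$ has a rational root.
This is a thin set.

By Theorem \ref{curve}(1) and weak approximation, there are $\zeta_0\in\Q$ and
$\varepsilon>0$ with the following property. If $\zeta\in\Q$ and
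$|\zeta-\zeta_0|_v<\varepsilon$ for all $v\in S\cup\{\infty\}$, then
\[
 D(\zeta)<0\qquad\text{and}\qquad D(\zeta)\in96\,\Q_p^{*6}\quad(p\in S).
\]
Take such a $\zeta$ outside $\Omega$. Let $K=\Q(\sqrt{D(\zeta)})$, and let
$\beta_1,\dots,\beta_6\in K^*$ now denote the values of the six functions at a
point of $H(K)$ above $\zeta$.

1. \emph{Each ideal $(\beta_i)$ is a cube.} The point of $H(K)$ extends to a
point of $\mathcal H$ over $\cO_K[1/S]$. Pulling back $\dv\beta_i$, we see that
$3\mid\ord_\fp\beta_i$ for the primes $\fp$ not above $S$. For $p\in S$ we have
$\ord_pD(\zeta)\equiv\ord_p96\pmod6$, and $\ord_p96\in\{0,1,5\}$. So Lemma
\ref{local} applies. Write $(\beta_i)=\mathfrak a_i^3$.

2. \emph{The classes of the $\mathfrak a_i$ are independent in $\Cl(K)[3]$.} The
field $K$ is imaginary and is ramified at $2$. Thus $K\ne\Q(\sqrt{-3})$, and every
unit of $K$ is a cube. If $\prod\mathfrak a_i^{n_i}$ were principal for some
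$\bn\neq0$, then $\beta_\bn$ would be a cube in $K$. This is impossible by Lemma
\ref{cubic}, because $\zeta\notin\Omega$. Hence $\rk_3(K)\ge6$.

3. \emph{Counting.} Up to a square, $D$ is a squarefree polynomial of degree
$2g+1$ or $2g+2$. So $|d_K|\ll Y^{2g+2}$ when $\zeta-\zeta_0$ has height at most
$Y$. Apply Fact \ref{HIT} to $\phi=z-\zeta_0$ on $H$, to $V=S\cup\{\infty\}$ and
to the thin set $\Omega-\zeta_0$, with $Y$ a small constant times $X^{1/(2g+2)}$.
We obtain $\gg X^{1/(g+1)}/(\log X)^2$ distinct fields $K$ with $|d_K|\le X/3$.

4. \emph{Real fields.} For each of these $K$, the real field $\Q(\sqrt{-3d_K})$
has discriminant at most $X$, and its $3$-rank is at least $5$ by Fact \ref{Sch}.
Distinct fields $K$ give distinct real fields. \qed

\begin{Remark}
A quadratic field $K$ shares its discriminant with exactly $(3^{\rk_3(K)}-1)/2$
cubic fields, up to isomorphism. So infinitely many negative integers are the
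discriminant of at least $364$ cubic fields, and infinitely many positive
integers are the discriminant of at least $121$.
\end{Remark}

\section{Appendix}
We collect the computations used in Section 3.

\medskip\noindent
{\bf A1.} With $v=x+\tau$, direct expansion gives
\begin{multline*}
 (xv-2m)^3-A(x)B(v)\\
 =3m\,xv\,\tau^2-bx^3-av^3+3m^2xv+3m(bx+av)-8m^3-ab .
\end{multline*}
This yields \eqref{coeff}, except for the equality $F_3=s^3$. For that, note that
$a=-8P^3+6mP$ and $b=8P_1^3-6mP_1$. Also $P-P_1=12t$ and
$P^2+PP_1+P_1^2=3t^6+6t^4+39t^2$. Therefore
\[
 -(a+b)=12t\bigl(8(3t^6+6t^4+39t^2)-6m\bigr)=216\,t\,(t^2-1)^3 .
\]

\medskip\noindent
{\bf A2.} We have
\begin{align*}
 a_1b_1-2m&=-6(t^2-1)(t^4+8t^2-1),\\
 a_1b_2-2m&=6(t-1)(3t^4-2t^3+20t^2-6t+1),\\
 a_2b_1-2m&=-6(t^5+5t^4-6t^3+26t^2+5t+1).
\end{align*}
Replacing $t$ by $-t$ in the last two lines gives $a_1b_3-2m$ and $a_3b_1-2m$. In
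each line the last factor is non-constant and does not vanish at $t=0,\pm1$.

\medskip\noindent
{\bf A3.} At $z=1$ we have
\[
 (a_i)=8\,(2,-1,-1),\qquad (b_j)=8\,(1,1,-2),\qquad m=64,\qquad b=-a=1024 .
\]
For $\tau=c-a_1=-32/3$ we get
\[
 F(8x)=\frac{8^6}{27}\,(9x^2-12x-20).
\]
Since $F_3=0$, we have $\Delta=F_2^2(F_1^2-4F_0F_2)=96\cdot8^{18}/3^6$.

\medskip\noindent
{\bf A4.} At $t=5$ we have
\[
 (a_i)=8\,(40,-11,-29),\qquad (b_j)=8\,(-25,41,-16),\qquad m=64\cdot427 .
\]
For $\tau=32$ we get
\[
 F\bigl(8(\xi-29)\bigr)=27\cdot8^6\,\bigl(1080\,\xi^3-67271\,\xi^2-99846\,\xi-79507\bigr).
\]
As $99846^2<4\cdot67271\cdot79507$, the sum of the last three terms is negative
for all real $\xi$. So there is no root $\xi\le0$. By Descartes' rule there is
exactly one positive root, and it is simple. Thus $F$ has two non-real roots, and
$\Delta<0$.

\begin{thebibliography}{99}
\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class groups of
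number fields}, Number theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068,
Springer, 1984, 33--62.
\bibitem{Craig1} M.~Craig, \emph{A type of class group for imaginary quadratic
fields}, Acta Arith. 22 (1973), 449--459.
\bibitem{Craig2} M.~Craig, \emph{A construction for irregular discriminants},
Osaka J. Math. 14 (1977), 365--402.
\bibitem{Diaz} F.~Diaz y Diaz, \emph{Sur le $3$-rang des corps quadratiques},
Publ. Math. Orsay, 1978.
\bibitem{Elkies} N.~D. Elkies, \emph{Rank of an elliptic curve and $3$-rank of a
quadratic field via the Burgess bounds}, ANTS XVI, 2024.
\bibitem{Ellenberg} J.~S. Ellenberg, \emph{Recent progress around Cohen--Lenstra
heuristics}, arXiv:2606.06024.
\bibitem{Faltings} G.~Faltings, \emph{Complements to Mordell}, Chapter VI of
G.~Faltings, G.~W\"ustholz et al., Rational points, Vieweg, 1984.
\bibitem{GL} J.~Gillibert and A.~Levin, \emph{Pulling back torsion line bundles to
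ideal classes}, Math. Res. Lett. 19 (2012), 1171--1184.
\bibitem{KL} K.~Kulkarni and A.~Levin, \emph{Hilbert's irreducibility theorem and
ideal class groups of quadratic fields}, Acta Arith. 205 (2022);
arXiv:2111.15582.
\bibitem{LYW} A.~Levin, S.~Yan and L.~Wiljanen, \emph{Quadratic fields with a
class group of large $3$-rank}, Acta Arith. 197 (2021), 275--292;
arXiv:1910.12276.
\bibitem{Mestre1} J.-F. Mestre, \emph{Rang de courbes elliptiques d'invariant
donn\'e}, C. R. Acad. Sci. Paris S\'er. I 314 (1992), 919--922.
\bibitem{Mestre2} J.-F. Mestre, \emph{Rang de courbes elliptiques d'invariant
nul}, C. R. Acad. Sci. Paris S\'er. I 321 (1995), 1235--1236.
\bibitem{Quer} J.~Quer, \emph{Corps quadratiques de $3$-rang $6$ et courbes
elliptiques de rang $12$}, C. R. Acad. Sci. Paris S\'er. I 305 (1987), 215--218.
\bibitem{Salgado} C.~Salgado, \emph{On the rank of the fibers of elliptic K3
surfaces}, Bull. Braz. Math. Soc. 43 (2012), 7--16.
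\bibitem{Scholz} A.~Scholz, \emph{\"Uber die Beziehung der Klassenzahlen
quadratischer K\"orper zueinander}, J. Reine Angew. Math. 166 (1932), 201--203.
\bibitem{Silverman} J.~H. Silverman, \emph{Advanced topics in the arithmetic of
elliptic curves}, Graduate Texts in Math. 151, Springer, 1994.
\bibitem{Yamamoto} Y.~Yamamoto, \emph{On unramified Galois extensions of quadratic
number fields}, Osaka J. Math. 7 (1970), 57--76.
\end{thebibliography}
\end{document}
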